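# Calibration bands of minimal area under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitriadis, Dümbgen, Henzi, Puke and Ziegel constructed honest confidence bands for an isotonic calibration curve from independent binary outcomes with fixed covariates. We construct a band that keeps their coverage guarantee and their rates when the predictions depend arbitrarily on past outcomes and sampling is stopped at will. Under independent sampling, the area of this band is optimal with leading constant one, up to an additive term of order $n^{-1/2}$. This holds for every isotonic curve and every covariate distribution. No band with the same guarantee does better, even if it is tuned to the true distribution. No band that is honest merely for independent data does better throughout a small neighbourhood of the true curve. When the curve has an absolutely continuous component, the earlier band is asymptotically at least $(27/4)^{1/3}\approx1.89$ times as large.

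## 1 Introduction

Let $(\mathcal F_t)_{t\ge0}$ be a filtration. For $t\ge1$, let $X_t$ be a real $\mathcal F_{t-1}$-measurable covariate, let $Y_t\in\{0,1\}$ be $\mathcal F_t$-measurable, and put $\pi_t=\mathrm{pr}(Y_t=1\mid\mathcal F_{t-1})$. In calibration assessment, $X_t$ is a prediction of $\pi_t$, and a natural model is

$$\pi_t=p(X_t)\quad\text{for an isotonic function }p:\mathbb R\to[0,1].\tag{1}$$

For fixed covariates and independent outcomes, Dimitriadis et al. (2023) combine Clopper–Pearson bounds into a band $(L,U)$ with $\mathrm{pr}(L\le p\le U)\ge1-\alpha$, and they derive rates for its width.

This leaves two questions. Forecasts are usually issued in sequence and react to earlier outcomes, so is there a band that tolerates such feedback? And how small can an honest band be at a given curve $p$? We answer both with one construction.

Call a band computed from $n$ observations *strongly honest* if, for every process as above,

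$$\mathrm{pr}\Big\{L(x)\le\max_{t\le n:\,X_t\le x}\pi_t\ \text{ and }\ U(x)\ge\min_{t\le n:\,X_t\ge x}\pi_t\ \text{ for all }x\Big\}\ge1-\alpha,\tag{2}$$

where $\max\emptyset=0$ and $\min\emptyset=1$. Under (1), this event implies $L\le p\le U$. If $\pi_t=p(X_t)$ with $p$ arbitrary, it implies the same inequalities up to $\sup_{x\le y}\{p(x)-p(y)\}$. Thus (2) contains the guarantees in Theorems 1 and A1 of Dimitriadis et al. (2023).

Our band is strongly honest, simultaneously at all times (Theorem 1), and it retains the known rates under any dependence (Theorem 2). The main results concern its area under independent sampling. We give an explicit functional $A(p)$ that bounds this area from above (Theorem 3) and the area of competing bands from below (Theorem 4). Both bounds are finite-sample statements with leading constant one. They allow ties, flat pieces, jumps and singular curves.

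Related bands for independent data are due to Yang and Barber (2019), Dümbgen and Lüthi (2022) and Delong et al. (2025). The closest optimality theory is that of Dümbgen (2003) for Gaussian white noise, extended to several covariates by Datta et al. (2024). For continuously differentiable isotonic curves, Dümbgen obtains the constant $2^{1/3}$ as a pointwise upper bound and as a lower bound in supremum norm. These results do not determine the minimal area. Cai et al. (2013) prove optimality at each individual monotone function, but for an interval at a single point and up to a constant factor. Sequentially valid methods exist for calibration tests (Arnold et al., 2023) and for bands around averaged distribution functions (Mineiro and Howard, 2023; Hultberg et al., 2026).

The construction borrows three ideas: split likelihood ratios (Wasserman et al., 2020), isotonic regression as the alternative in such ratios (Henzi et al., 2024), and scale-dependent critical values (Dümbgen and Spokoiny, 2001). We add a rule that learns from the data how to distribute $\alpha$ in proportion to area. The lower bounds rest on hiding a Poisson process of local alternatives in the data.

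## 2 Construction of the confidence bands

Fix a planned sample size $n$ and $\alpha\in(0,1)$. A *bet* starting at time $t_0$ consists of a level $v\in(0,1)$, an interval $T$, a function $g:T\to(0,v)$ and a weight $w>0$, all determined by the first $t_0$ observations. Its capital at time $m$ is

$$M_m=\prod_{t_0<t\le m:\ X_t\in T}\Big\{\frac{g(X_t)}{v}\Big\}^{Y_t}\Big\{\frac{1-g(X_t)}{1-v}\Big\}^{1-Y_t}.$$

The bet *wins* when its capital first reaches $1/w$. Define

$$U_m(x)=\min\{v:\text{a bet with level }v\text{ and }T\subset[x,\infty)\text{ has won by time }m\},$$

with $\min\emptyset=1$. Put $L_m(x)=1-U'_m(-x)$, where $U'_m$ is computed from the pairs $(-X_t,1-Y_t)$. We use two families of bets.

*Fixed bets.* These start at time $0$. Take all intervals $T=[i/n,j/n]$ with integers $-n^2\le i\le j\le n^2$, and all constants $g<v$ in $\{1/n,\dots,(n-1)/n\}$. Each such bet has weight $\alpha/(36n^6)$.

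*Learned bets.* For each integer $k$ with $3\le k\le n$, put $s=\lfloor n/k\rfloor$. Let $\hat p:\mathbb R\to[0,1]$ be the isotonic least squares estimator from the first $s$ observations, extended as an isotonic step function. For $d\in\{1/2,1/4,\dots\}$ and $v\in d\mathbb Z\cap(0,1)$, set

$$S=\{y:kd\le v-\hat p(y)\le k^3d\},\qquad r=\lceil v(1-v)/d^2\rceil .$$

Let $N$ be the number of points among $X_{s+1},\dots,X_{2s}$ that lie in $S$. For integers $1\le\ell\le N/r$, let $\xi_\ell$ be the $(\ell r)$-th largest of them. At time $2s$, start the bet with level $v$ and

$$T=S\cap[\xi_\ell,\infty),\qquad g=\hat p+2d,\qquad w=\frac{\alpha}{2^{k+1}\ell^2}\,\frac{v(1-v)}{d\,W},\qquad W=\sum_{(d,v):\,N\ge r}\frac{v(1-v)}d .\tag{3}$$

Since $N\ge r$ forces $d\ge1/(2n)$, there are finitely many bets. Each family has total weight at most $\alpha/4$.

**Theorem 1.** *For every process as in Section 1, with probability at least $1-\alpha$,*

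$$L_m(x)\le\max_{t\le m:\,X_t\le x}\pi_t\quad\text{and}\quad U_m(x)\ge\min_{t\le m:\,X_t\ge x}\pi_t\qquad\text{for all }m\ge1,\ x\in\mathbb R .$$

All proofs are in the Appendix. The need to plan $n$ is removed at the end of Section 4.

## 3 Relation to Dimitriadis et al. (2023)

For distinct covariates, the bound $U^{\rm raw}(x)$ of Dimitriadis et al. is the smallest upper Clopper–Pearson bound, at error level $\alpha/(n^2+n)$, over all blocks of consecutive covariates in $[x,\infty)$. The bound $L^{\rm raw}$ is its mirror image.

Feedback can destroy the coverage of this band, even for perfectly calibrated forecasts. We adapt the bisection example from online learning (see Rakhlin et al., 2015). Let

$$X_1=1/2,\qquad X_{t+1}=X_t-(2Y_t-1)4^{-t},\qquad\pi_t=X_t .$$

All predictions are distinct and lie in $[1/6,5/6]$. Every prediction with outcome $0$ lies to the left of every prediction with outcome $1$. If at least half of the outcomes are $0$, then $U^{\rm raw}(\min_tX_t)\le1-\{\alpha/(n^2+n)\}^{2/n}$, which tends to zero. Otherwise the lower bound fails in the same way. The coverage probability is therefore zero for all large $n$.

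The next result shows that protection against feedback costs nothing in rates.

**Theorem 2.** *Assume (1), and put $\lambda=\log(en/\alpha)$. There is a universal constant $C$ such that, with probability at least $1-1/n$,*

$$U_n(x)\le p(b)+C\big[\{p(b)\lambda/N_T\}^{1/2}+\lambda/N_T\big]$$

*for all intervals $T=[a,b]$ of the fixed family and all $x\le a$. Here $N_T=\#\{t\le n:X_t\in T\}$ is assumed positive. The mirror statement holds for $L_n$.*

Assumption 1 of Dimitriadis et al. bounds $N_T$ from below by a multiple of $n(b-a)$ whenever $b-a$ exceeds a multiple of $\rho_n=\log(n)/n$. Shrinking an interval to our grid removes at most $2/n$ of its length. Hence, with the same choices of intervals as in their proof, all four parts of their Theorem 3 hold for $(L_n,U_n)$.

## 4 Theoretical properties of the confidence bands

In this section the pairs $(X_t,Y_t)$ are independent, $X_t$ has an arbitrary distribution $G$, and (1) holds. Bands take values in $[0,1]$, and

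$$\operatorname{area}(L,U)=\int(U-L)^+\,dG .$$

Let $\mu=G\otimes\mathrm{Leb}$ on $\mathbb R\times(0,1)$, and let

$$K(a,u)=a\log\frac au+(1-a)\log\frac{1-a}{1-u}.$$

For $z=(x,u)$, put $B(z)=\{y\ge x:p(y)<u\}$ if $u\ge p(x)$, and $B(z)=\{y\le x:p(y)>u\}$ otherwise. Define

$$I(z)=\int_{B(z)}K\{p(y),u\}\,dG(y),\qquad\delta(z)=|u-p(x)|,\qquad\Delta(z)=\frac{\delta(z)}{p(x)\{1-p(x)\}}\in[0,\infty].$$

Thus $I(z)$ is the Kullback–Leibler divergence from $p$ to the nearest isotonic curve through $z$. Next, let

$$\beta=\beta(p)=n^{-1/2}+\mu\{z:nI(z)\le1\},\qquad h(t)=2+\log(n\beta\bar t/\alpha),$$

where $\bar t$ is $t$ truncated to $[n^{-1/2},1]$. Our benchmark is

$$A=A(p)=\mu\big\{z:nI(z)\le h\{\Delta(z)\}\big\}.\tag{4}$$

The section of this set at $x$ is an interval with endpoints $p(x)-\omega^-(x)$ and $p(x)+\omega^+(x)$, so $A=\int(\omega^++\omega^-)\,dG$.

Informally, $\beta$ is the area needed for pointwise inference, and a single test near $z$ governs an area of about $1/(n\Delta)$. The ratio $n\beta\Delta$ is the multiplicity charged at $z$.

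**Theorem 3.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that for all $n$, $\alpha$, $G$, all isotonic $p$ and all $x$,*

$$\mathbb E\{U_n(x)-p(x)-\omega^+(x)\}^+\le\varepsilon\,\omega^+(x)+C_\varepsilon n^{-1/2},$$

*and likewise for $p(x)-L_n(x)$ and $\omega^-(x)$. In particular,*

$$\mathbb E\{\operatorname{area}(L_n,U_n)-A(p)\}^+\le\varepsilon A(p)+2C_\varepsilon n^{-1/2}.$$

In the converse, the competing band may be randomized and may be designed with knowledge of $G$ and $p$. We write $\|\cdot\|_1$ for the norm of $L^1(G)$.

**Theorem 4.** *For all $\alpha,\varepsilon\in(0,1)$ there is a constant $C$ such that the following holds for all $n$, $G$ and isotonic $p$.*

*(i) Every strongly honest band satisfies*

$$\mathrm{pr}_p\{\operatorname{area}(L,U)\ge(1-\varepsilon)A(p)-Cn^{-1/2}\}\ge1-\alpha-\varepsilon .$$

*(ii) Suppose only that $\mathrm{pr}_q(L\le q\le U)\ge1-\alpha$ for all isotonic $q$, under independent sampling from $G$. Then there is an isotonic $q$ with $\|q-p\|_1\le\varepsilon\beta(p)$ and*

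$$\mathrm{pr}_q\{\operatorname{area}(L,U)\ge(1-\varepsilon)A(q)-Cn^{-1/2}\}\ge1-\alpha-\varepsilon .$$

Consider any sequence of models with $n^{1/2}A\to\infty$. By Theorem 3, our band has area at most $\{1+o_p(1)\}A$. By part (i), every strongly honest band has area at least $\{1-o(1)\}A$ with asymptotic probability at least $1-\alpha$. That probability cannot be raised, because a band may be empty with probability $\alpha$.

Part (ii) applies to every band that is honest in the original setting with fixed covariates. Theorem 3 also holds at $q$, so no such band improves on ours by a fixed factor throughout a ball of radius $\varepsilon\beta$ around $p$. In this local minimax sense, validity under arbitrary dependence is free.

**Corollary 1.** *Fix $G$, $p$ and $\alpha$, and let $n\to\infty$.*

*(i) Let $G$ be continuous, put $f=p\circ G^{-1}$, and let $f'$ be its almost everywhere derivative. If $D_f=\int_0^1\{f(1-f)f'\}^{1/3}$ is positive, then*

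$$A=\{2^{4/3}+o(1)\}D_f\,\rho_n^{1/3},\qquad\mathbb E\operatorname{area}(L^{\rm raw},U^{\rm raw})\ge\{(27/4)^{1/3}-o(1)\}A .$$

*The formula for $A$ remains true if $\alpha$ varies with $\log(1/\alpha)=o(\log n)$.*

*(ii) If $p$ takes finitely many values, then $\mathbb E\operatorname{area}(L_n,U_n)=O(n^{-1/2})$.*

In case (i), the raw band asymptotically needs at least $6.75$ times as many observations for the same expected area. The constant in $A$ is the binary counterpart of the pointwise constant of Dümbgen (2003).

To dispense with a planned sample size, intersect the bands designed for $n_i=\lceil e^{\sqrt i}\rceil$ and $\alpha_i=\alpha/(2i^2)$, $i\ge1$. Theorem 1 holds for the intersection. Since $n_{i+1}/n_i\to1$ and $\log(1/\alpha_i)=O(\log\log n_i)$, it retains the constant in Corollary 1(i).

These results have limits. They do not identify the optimal constant when $A$ is of order $n^{-1/2}$. Moreover, the constants $C_\varepsilon$ from our proofs are large, and we make no numerical claim for moderate sample sizes.

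## Appendix: Proofs and technical lemmas

By symmetry we treat only upper bounds and points with $u>p(x)$. We use the convexity of $K(a,\cdot)$ and, for $0\le a<u<1$, the standard inequalities

$$\max\Big\{2(u-a)^2,\frac{(u-a)^2}{2u(1-a)}\Big\}\le K(a,u)=\int_a^u\frac{y-a}{y(1-y)}\,dy\le\frac{(u-a)^2}{u(1-u)}.\tag{A1}$$

Ville's inequality states that a nonnegative supermartingale starting at $1$ reaches $1/w$ with probability at most $w$. The positive constants $c,C$ may change from line to line.

### A.1 Coverage and rates

*Proof of Theorem 1.* Stop the capital of a bet just before the first time $t>t_0$ with $X_t\in T$ and $\pi_t<v$. This rule is predictable. The stopped capital is a supermartingale, because

$$\pi g/v+(1-\pi)(1-g)/(1-v)\le1\qquad\text{for }g<v\le\pi .$$

Apply Ville's inequality conditionally on $\mathcal F_{t_0}$ and sum over all bets, giving weight zero to bets that are not placed. With probability at least $1-\alpha/2$, no stopped capital reaches its threshold. On this event, every bet that has won by time $m$ has some $t\le m$ with $X_t\in T$ and $\pi_t<v$. This proves the claim for $U_m$. ∎

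*Proof of Theorem 2.* Let $Z_T$ be the sum of the outcomes with covariate in $T$. For $\kappa\in\{1/n,\dots,1\}$, the variable $\exp\{\kappa Z_T-(\kappa+\kappa^2)p(b)N_T\}$ is the terminal value of a supermartingale starting at $1$. By a union bound, with probability at least $1-1/n$,

$$Z_T/N_T\le(1+\kappa)p(b)+C\lambda/(\kappa N_T)\qquad\text{for all }T,\kappa .$$

Optimizing over $\kappa$ bounds $Z_T/N_T$ by an expression of the form stated in the theorem. Round this expression up to $g\in n^{-1}\mathbb Z$, and round $g+C'\{(g\lambda/N_T)^{1/2}+\lambda/N_T\}$ up to $v\in n^{-1}\mathbb Z$. Then $v$ also obeys a bound of the stated form. If $v\ge1$ there is nothing to prove. Otherwise, for a large universal $C'$,

$$\log M_n\ge N_TK(g,v)\ge N_T(v-g)^2/(2v)\ge\log(36n^6/\alpha),$$

so the bet wins. ∎

### A.2 Geometry of the benchmark

Constants in this subsection are universal. Dyadic intervals $J\subset[0,1)$ are half-open, and $e(J)$ denotes the distance of $J$ from $\{0,1\}$. The total mass of a measure $\nu$ on $[0,1]$ is $|\nu|$. We start with a standard packing argument.

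**Lemma A1.** *Let $a\ge0$ satisfy $a(J')\le a(J)/\sqrt2$ whenever $J'$ is the dyadic parent of $J$. Then for $t>0$, the sum of $a(J)$ over all $J$ with $\nu(J)\ge t\,a(J)$ is at most $4|\nu|/t$.*

*Proof.* In any finite family of such intervals, the minimal members are disjoint, so they contribute at most $|\nu|/t$. Every other member is an ancestor of one of them. Finally, $\sum_{i\ge0}2^{-i/2}<4$. ∎

Call $H:[0,\infty]\to[1,\infty)$ *admissible* if it is nondecreasing and $H(\tau t)\le\sqrt\tau H(t)$ for $\tau\ge1$. The function $h$ is admissible, since $h\ge2$ and $\log\tau\le2(\sqrt\tau-1)$. Write $R_H=R_H^p=\{z:nI(z)\le H\{\Delta(z)\}\}$.

The function $I(x,\cdot)$ is continuous and convex on either side of $p(x)$, and it vanishes at $p(x)$. Multiplying $u-p(x)$ by $\tau\ge1$ therefore multiplies $I$ by at least $\tau$, and $H(\Delta)$ by at most $\sqrt\tau$. Hence the sections of $R_H$ are intervals, and for $\tau\ge1$,

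$$\mu(R_{\tau H})\le\tau^2\mu(R_H),\qquad\mu\{nI\le\tau\}\le\tau\beta .\tag{A2}$$

Let $R_H'=\{z\in R_H:0<\Delta(z)\le1/100\}$. Partition this set into the classes

$$R_J=\{z\in R'_H:p(x)\in J,\ 2|J|\le\delta(z)<4|J|\}.$$

Put $\Delta_J=|J|/e(J)$. On $R_J$, the ratio $\Delta(z)/\Delta_J$ lies between two universal constants. Finally, let

$$V(z)=[p(x)-\delta,p(x)+\delta],\qquad V^+(z)=[p(x)-3\delta,p(x)+3\delta],\qquad\delta=\delta(z).$$

**Lemma A2.** *Let $H$ be admissible.*

*(a) $\mu(R_H\setminus R_H')\le CH(\infty)\log(en)/n$.*

*(b) $\mu(R_J)\le CH(\Delta_J)/(n\Delta_J)$.*

*(c) For every finite measure $\nu$ and $t>0$,*

$$\mu\big[z\in R_H':\nu\{V^+(z)\}\ge tH(\Delta)/(n\Delta)\big]\le C|\nu|/t .$$

*(d) For isotonic $q$ and $0<\varepsilon\le1/4$,*

$$\mu(R_H^p)\le(1+C\varepsilon)\mu(R_H^q)+C\|p-q\|_1/\varepsilon+CH(\infty)\log(en)/n .$$

*Proof.* For any interval $E$ and $t>0$,

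$$G\big[x\in E:G\{E\cap[x,\infty)\}\le t\big]\le t .\tag{A3}$$

(a) Fix $u$. The set $E=\{x:p(x)<u,\ \Delta(x,u)>1/100\}$ is an interval, because $(u-a)/\{a(1-a)\}$ decreases in $a$. On $E$ we have $u-p\ge cu(1-u)$. Since $u(1-p)\le u(1-u)+(u-p)$, (A1) gives $K(p,u)\ge cu(1-u)$ there. By (A3), the section at $u$ has $G$-measure at most $\min[1,CH(\infty)/\{nu(1-u)\}]$. Integrate over $u$.

(b) The relevant levels $u$ fill a set of length at most $9|J|$. For each of them, $K(p,u)\ge c|J|^2/e(J)$ on $E=p^{-1}(J)$. Apply (A3).

(c) Let $a(J)=H(\Delta_J)/(n\Delta_J)$, with $a(J)=0$ if $e(J)=0$. Passing to the parent at least doubles $\Delta_J$, so Lemma A1 applies. For $z\in R_J$, the interval $V^+(z)$ is covered by at most $25$ dyadic intervals $J'$ of length $|J|$, each with $\Delta_{J'}$ comparable to $\Delta(z)$. If $z$ belongs to the set in (c), one of them satisfies $\nu(J')\ge ct\,a(J')$. Each $J'$ arises from boundedly many $J$, and $\mu(R_J)\le Ca(J')$ by (b). Now use Lemma A1.

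(d) Let $\nu$ be the $u$-marginal of $\mu$ restricted to the region between the graphs of $p$ and $q$, so that $|\nu|=\|p-q\|_1$. Remove from $R_H'$ the points with

$$|p(x)-q(x)|>\varepsilon\delta\quad\text{or}\quad\nu\{V^+(z)\}\ge\varepsilon H(\Delta)/(n\Delta).$$

By (c), they have measure at most $C\|p-q\|_1/\varepsilon$.

A remaining point lies on the same side of both graphs, and $\Delta^q(z)\ge(1-2\varepsilon)\Delta(z)$. On $[p(x)-\delta,1]$, the derivative of $a\mapsto K\{\min(a,u),u\}$ is at most $C\Delta$ in absolute value, and it vanishes above $u$. Hence

$$nI^q(z)\le nI^p(z)+Cn\Delta\,\nu\{V(z)\}\le(1+C\varepsilon)H\{\Delta^q(z)\}.$$

Conclude with (A2) and (a). ∎

### A.3 The upper bound

Fix $k\ge30$ and use the notation of the learned bets. Constants in this subsection depend only on $k$. Whenever $n\ge k$, we have $s\ge n/(2k)$.

**Lemma A3.** *For $0\le a<b\le1$ and $t>0$, each of the events*

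$$\int_{\{p\ge b,\ \hat p\le a\}}(p-a)\,dG\ge t,\qquad\int_{\{p\le a,\ \hat p\ge b\}}(b-p)\,dG\ge t$$

*has probability at most $\exp[-st(b-a)/\{8b(1-a)\}]$.*

*Proof.* Consider the first event. The set $D=\{p\ge b,\hat p\le a\}$ is an initial segment of $\{p\ge b\}$ and a terminal segment of $\{\hat p\le a\}$. The residuals of isotonic regression have a nonpositive sum over each terminal segment of a constancy block. Therefore $\sum_{i\le s:X_i\in D}(a-Y_i)\ge0$.

Put $\kappa=(b-a)/\{2b(1-a)\}\le1/2$. For a Bernoulli variable $Y$ with mean $\pi\ge b$,

$$\log\mathbb Ee^{\kappa(a-Y)}\le-\kappa(\pi-a)+\kappa^2\pi(1-\pi)\le-\kappa(\pi-a)/2 .$$

Given the covariates, the products of $\exp[\kappa(a-Y_i)+\kappa\{p(X_i)-a\}/2]$, taken in increasing order of $X_i\in\{p\ge b\}$, thus form a supermartingale.

Let $D_0$ be the smallest initial segment of $\{p\ge b\}$ with $\int_{D_0}(p-a)\,dG\ge t$; if there is none, the event is empty. On the event we have $D\supset D_0$. Ville's inequality and $e^{-y}\le1-y/2$ on $[0,1]$ bound its probability by

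$$\mathbb E\exp\Big[-\frac\kappa2\sum_{i\le s:X_i\in D_0}\{p(X_i)-a\}\Big]\le(1-\kappa t/4)^s .\qquad∎$$

**Lemma A4.** *For $n\ge k$, the normalizing sum in (3) satisfies $\mathbb EW\le Cn\beta$.*

*Proof.* Let $u_1(x)=p(x)+\delta_1(x)$ be the upper end of the section of $R_1=\{nI\le1\}$ at $x$. If $u_1<1$, then $nI(x,u_1)=1$. With $B=B(x,u_1)$, (A1) then gives

$$nG(B)\delta_1\ge n\int_B(u_1-p)\,dG\ge u_1(1-u_1)/\delta_1 .\tag{A4}$$

For $\tau\ge1$ with $b=u_1+\tau\delta_1\le1$, apply Lemma A3 with $a=u_1$ and $t=G(B)\tau\delta_1$. As $b\le2\tau u_1$, we get $\mathrm{pr}\{\hat p(x)\ge b\}\le e^{-c\tau}$. So $\mathbb E\{\hat p(x)-p(x)\}^+\le C\delta_1(x)$, which is trivial if $u_1=1$. By symmetry,

$$\mathbb E\|\hat p-p\|_1\le C\beta .\tag{A5}$$

We split the pairs $(d,v)$ with $d\ge1/(2n)$ into three deterministic groups.

The first group has $v(1-v)\le20k^3d$. It contributes at most $C$ to $W$ for each $d$, and at most $C\log(en)\le Cn\beta$ in total.

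The second group consists of the other pairs for which some $x$ satisfies $|p(x)-v|\le2k^3d$ and $\delta_1(x)\le d$. Let $\nu$ be the $u$-marginal of $n\mu$ restricted to $R_1$. The set $R_1$ contains all $(y,u)$ with $y\in B$ and $p(y)<u\le u_1(x)$. Hence (A4) gives $\nu([p(x),u_1(x)])\ge cv(1-v)/d$. So some dyadic $J$ of length $d$, within distance $3k^3d$ of $v$, has $\nu(J)\ge c\,e(J)/|J|$, and $e(J)/|J|$ is comparable to $v(1-v)/d$. Each $J$ serves at most $C$ pairs. Lemma A1 with $a(J)=e(J)/|J|$ bounds the contribution of this group by $Cn\beta$.

A pair in the remaining group contributes at most $dN$, whose mean given $\hat p$ is at most $ndG(S)$. For such a pair, $y\in S$ implies $d<\delta_1(y)$ or $d<|\hat p(y)-p(y)|$. For each $d$, a point $y$ lies in at most $k^3$ sets $S$. Summing the geometric series in $d$ and using (A5) gives an expected contribution of at most $Cn\beta$. ∎

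**Lemma A5.** *Let $z=(x,u)$ with $\delta=u-p(x)>0$, and put $\gamma=nI(z)$. If $h\{\Delta(z)\}\le(1-20/k)\gamma$, then*

$$\mathrm{pr}\{U_n(x)>u+3\delta/k\}\le Ce^{-c\gamma}.$$

*Proof.* We may assume that $u+3\delta/k<1$ and that $\gamma$ is large. Choose the dyadic number $d\in(\delta/(2k^2),\delta/k^2]$ and the level $v\in d\mathbb Z$ with

$$u+(k+2)d\le v<u+(k+3)d .$$

Put $\sigma^2=v(1-v)$ and $m_0=\gamma\sigma^2/(n\delta^2)$. Then $v<u+2\delta/k$, $1-v\ge\delta/k$ and $\delta\le2k\sigma^2$. On $B=B(z)$,

$$(k+2)d\le v-p\le2\delta\le4k^2d,\qquad K(p,u)\le K(p,v)\le4\delta^2/\sigma^2 .\tag{A6}$$

Thus $G(B)\ge m_0/4$. In particular $n\ge\gamma/(8k)\ge k$, so the learned bets for $k$ are in use. Let $\eta\le1/20$ be a small constant, to be fixed in Step 3.

*Step 1: accuracy of $\hat p$.* Put $S_x=S\cap[x,\infty)$ and

$$D=\{y\in B\cup S_x:|\hat p(y)-p(y)|>2d\}.$$

By (A6), $B\setminus D\subset S_x$. For $y\in D$, one of $p(y)$ and $\hat p(y)$ lies in $[v-k^3d,v-kd]$. Between these two values there is therefore a grid interval $[a,b]$ with $b=a+d$ and $v-(k^3+2)d\le a<b\le v$.

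There are at most $C$ such intervals, and each has $b(1-a)\le C\sigma^2$. Also, $\delta+|p-v|$ is at most $C(p-a)$ where $p\ge b$, and at most $C(b-p)$ where $p\le a$. Lemma A3 shows that, with probability at least $1-Ce^{-c\eta\gamma}$,

$$\int_D(\delta+|p-v|)\,dG\le\eta m_0\delta .\tag{A7}$$

On this event, $G(D)\le\eta m_0$ and $G(S_x)\ge m_0/5$.

*Step 2: choice of the bet.* Let $S_0$ be the smallest initial segment of $S_x$ with $G(S_0)\ge\eta m_0$. We have $s\eta m_0\ge c\eta\gamma\sigma^2/\delta^2$, $r\le C\sigma^2/\delta^2$ and $\sigma^2/\delta^2\ge1/(2k)$. By binomial tail bounds, with conditional probability at least $1-2e^{-c\eta\gamma}$, at least $r$ of the points $X_{s+1},\dots,X_{2s}$ lie in $S_0$, and the number $N_x$ in $S_x$ is at most $2sG(S_x)$.

Take the bet with $\ell=\lfloor N_x/r\rfloor\ge1$. Its interval satisfies $T\subset S_x$. The initial segment $S_x\setminus T$ contains fewer than $r$ of the points, so it does not contain $S_0$. Consequently,

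$$G(S_x\setminus T)\le\eta m_0,\qquad\ell\le nG(S_x)\delta^2/\sigma^2 .\tag{A8}$$

*Step 3: growth of the capital.* Condition on the first $2s$ observations, and let $Z$ be one increment of $\log M$. Given $X=y\in T$, we have $Z=\kappa(\zeta-Y)$ for some $\zeta\in[g(y),v]$, where

$$\kappa=\operatorname{logit}v-\operatorname{logit}g(y)\le C\delta/\sigma^2\le C .$$

Here we used $g\ge\max(2d,v-k^3d)\ge cv$. Thus $|Z|\le C$. Since $\mathbb E\{(\zeta-Y)^2\mid y\}\le\zeta(1-\zeta)+|p(y)-\zeta|$, we also have

$$|\mathbb E(Z\mid y)|+\mathbb E(Z^2\mid y)\le C(\delta/\sigma^2)\{\delta+|p(y)-v|\}.\tag{A9}$$

On $T\setminus D$ we have $p\le g\le p+4d$ and $(k-2)d\le v-p\le(k^3+2)d$. There, convexity and (A1) give

$$\mathbb E(Z\mid y)=K(p,v)-K(p,g)\ge(1-5/k)K(p,v),\qquad K(p,v)\ge c\delta^2/\sigma^2 .$$

Put $\Lambda=n\int_{T\setminus D}K(p,v)\,dG$. By (A6)–(A8), $\Lambda\ge(1-8\eta)\gamma$ and $\Lambda\ge c\ell$. By (A7) and (A9), the set $D$ contributes at most $C\eta\gamma$ in absolute value to $n\mathbb EZ$ and to $n\mathbb EZ^2$. We can therefore fix $\eta$ so small that

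$$\Lambda\ge(1-1/k)\gamma,\qquad n\mathbb EZ\ge(1-6/k)\Lambda,\qquad n\mathbb EZ^2\le C\Lambda .$$

The bet uses at least $(1-2/k)n$ observations. By Bernstein's inequality, $\log M_n\ge(1-9/k)\Lambda$ with probability at least $1-e^{-c\gamma}$.

*Step 4: the threshold.* By Lemma A4, $W\le n\beta e^{\gamma/k}$ with probability at least $1-Ce^{-\gamma/k}$. As $p(x)\{1-p(x)\}\le C\sigma^2$ and $\delta\le2k\sigma^2$, we have $d/\sigma^2\le C\min\{\Delta(z),1\}$. Hence, for large $\gamma$,

$$\log(1/w)\le h\{\Delta(z)\}+\gamma/k+2\log\ell+C\le(1-18/k)\Lambda+2\log\Lambda+C\le(1-9/k)\Lambda .$$

On the intersection of the events in Steps 1–4 the bet wins, and $U_n(x)\le v$. ∎

*Proof of Theorem 3.* Write $\omega=\omega^+(x)$. The case $p(x)+\omega=1$ is trivial. Otherwise $\omega>0$, and at the point $(x,p(x)+\omega)$ the quantities $nI$ and $h(\Delta)$ have a common value $\gamma_0\ge\max\{2,\log(n^{1/2}\omega)\}$.

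Let $\tau\ge\tau_0=(1-20/k)^{-2}$. If $u=p(x)+\tau\omega<1$, then $\gamma=nI(x,u)\ge\tau\gamma_0$ and $h(\Delta)\le\sqrt\tau\gamma_0\le(1-20/k)\gamma$. Lemma A5 gives

$$\mathrm{pr}\{U_n(x)-p(x)>(1+3/k)\tau\omega\}\le Ce^{-c\tau\gamma_0},$$

and this is trivial if $u\ge1$. Integrating over $\tau$,

$$\mathbb E\{U_n(x)-p(x)-\omega\}^+\le\{(1+3/k)\tau_0-1\}\omega+C\omega\min\{1,(n^{1/2}\omega)^{-c}\}.$$

Choose $k$ so that the first term is at most $\varepsilon\omega/2$. The second is at most $\varepsilon\omega/2+C_\varepsilon n^{-1/2}$. ∎

### A.4 The lower bounds

We use the Mecke equation (Last and Penrose, 2017, Theorem 4.1). For a Poisson process $\Pi$ with finite intensity measure $\theta\,d\mu$ and measurable $F\ge0$, it states that

$$\mathbb E\sum_{z\in\Pi}F(z,\Pi\setminus\{z\})=\int\mathbb EF(z,\Pi)\,\theta(z)\,d\mu(z).$$

*Proof of Theorem 4.* Let $\varepsilon\le1/4$. It suffices to prove the claims with $1-C\varepsilon$ in place of the factor $1-\varepsilon$. Here $C$ is universal, $C'$ depends on $(\alpha,\varepsilon)$, and $\Gamma$ is a large number depending on $\varepsilon$. Write $h(z)=h\{\Delta(z)\}$, and note that $\beta\le A+n^{-1/2}$.

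*Step 1: a sparse random set of alternatives.* Let

$$R^*=\{z:e^\Gamma n^{-1/2}\le\Delta(z)\le1/100,\ nI(z)\le(1-\varepsilon)h(z)\}.$$

On $R^*$ we have $h(z)=2+\log\{n\beta\Delta(z)/\alpha\}\ge\Gamma$. By (A2), Lemma A2(a) and $\delta\le\Delta$,

$$\mu(R^*)\ge(1-\varepsilon)^2A-C'n^{-1/2}.$$

Let $\Pi$ be a Poisson process on $R^*$ with intensity $\theta(z)=n\Delta(z)/h(z)^4$ relative to $\mu$. Call $z$ *free* if $V(z)$ meets no $V(z')$ with $z'\in\Pi$. Call a point of $\Pi$ *isolated* if it is free with respect to the other points.

For any level $v$ and $t\ge\Gamma$,

$$\int_{R^*}1\{v\in V(z'),\ h(z')\ge t\}\,\theta(z')\,d\mu(z')\le C/t^2 .\tag{A10}$$

Indeed, for each dyadic length only boundedly many classes $R_J$ are involved. By Lemma A2(b), each contributes at most $C/h^3$. On these classes, $h$ differs by a bounded amount from $\log|J|+\log[n\beta/\{\alpha v(1-v)\}]$. The integral is thus at most $C\sum_{i\ge0}(t+i)^{-3}$.

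Now fix $z\in R^*$. If $V(z')$ meets $V(z)$ and $\delta(z')\ge\delta(z)$, then $V(z')$ contains an endpoint of $V(z)$. By (A10), such points $z'$ have total intensity at most $C/\Gamma^2$.

If $V(z')$ meets $V(z)$ and $\delta(z')<\delta(z)$, then $V(z')\subset V^+(z)$ and $\Delta(z')\le2\Delta(z)$. Since $\theta$ increases with $\Delta$ on $R^*$, this gives $\theta(z')\le2\theta(z)$. Such points have total intensity at most $2\theta(z)\nu\{V^+(z)\}$, where $\nu$ is the $u$-marginal of $\mu$ restricted to $R^*$.

Lemma A2(c) with $t=\Gamma$ now yields a set $R^\circ\subset R^*$ such that

$$\mu(R^*\setminus R^\circ)\le CA/\Gamma,\qquad\mathrm{pr}(z\text{ is not free})\le C/\Gamma^2\quad(z\in R^\circ).\tag{A11}$$

*Step 2: two ways to generate data.* In both models the covariates are independent draws from $G$. For $z=(x,u)\in R^*$, put

$$Q_t(z)=\prod_{i\le t:\,X_i\in B(z)}\Big\{\frac u{p(X_i)}\Big\}^{Y_i}\Big\{\frac{1-u}{1-p(X_i)}\Big\}^{1-Y_i}.$$

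Call $z$ *alive at time $t$* if $Q_i(z)\le\Gamma$ for all $i<t$. The sets $B(z)\subset p^{-1}\{V(z)\}$ of isolated points are disjoint.

*Model (i).* Give each isolated point an independent hidden switch, which is on with probability $1/(2\Gamma)$. Suppose that $X_t\in B(z)$ for an isolated $z$ that is alive at time $t$. With $\psi=Q_{t-1}(z)/(2\Gamma)\le1/2$, set

$$\pi_t=u\ \text{ if the switch is on},\qquad\pi_t=\frac{p(X_t)-\psi u}{1-\psi}\ \text{ if it is off}.$$

Both values lie in $V(z)$. In all other cases set $\pi_t=p(X_t)$. The $\sigma$-field $\mathcal F_0$ contains $\Pi$ and the switches.

Each observation involves at most one switch. Induction with Bayes' formula therefore shows the following. Given $\Pi$, the first $t-1$ observations and $X_t$, the switches are independent, the switch of a point alive at time $t$ is on with probability $Q_{t-1}(z)/(2\Gamma)$, and $Y_t$ has mean $p(X_t)$. Hence the data have exactly the law $\mathrm{pr}_p$ and are independent of $\Pi$.

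Call an isolated point *active* if its switch is on and it is alive at time $n$. Given $\Pi$ and the data, isolated points are active independently, with probabilities

$$\psi_z=Q_n(z)\,1\{z\text{ is alive at time }n\}/(2\Gamma).$$

Let $\mathcal C$ be the event in (2).

*Model (ii).* Let $q=q_\Pi$ equal $u$ on $B(z)$ for every isolated $z=(x,u)$, and equal $p$ elsewhere. Each modification preserves isotonicity and stays within its own interval $V(z)$, so $q$ is isotonic. Draw the data from $\mathrm{pr}_q$. Call every isolated point active, put $\psi_z=Q_n(z)$, and let $\mathcal C=\{L\le q\le U\}$.

In each model, the corresponding hypothesis of the theorem gives $\mathrm{pr}(\mathcal C)\ge1-\alpha$.

*Step 3: an honest band excludes little.* Say that $z=(x,u)$ is *cut* if $u>p(x)$ and $U(x)<u$, or if $u<p(x)$ and $L(x)>u$. Let $N_*$ be the number of active points that are cut.

On $\mathcal C$ we have $N_*=0$. In model (ii), this is because $q(x)=u$ at active points. In model (i), take an active $z$ with $u>p(x)$ and an index $t\le n$ with $X_t\ge x$. If $X_t\in B(z)$, then $\pi_t=u$. Otherwise $p(X_t)\ge u$, and either $\pi_t=p(X_t)$ or both numbers lie in an interval $V(z')$ that avoids $u$. In every case $\pi_t\ge u$, so $U(x)\ge u$.

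The same argument at the level $p(x)$ shows that $L(x)\le p(x)\le U(x)$ on $\mathcal C$ whenever $z$ is free. So on $\mathcal C$, every free point that is not cut lies in the band.

Adding a free point to $\Pi$ does not change which other points are isolated. The Mecke equation therefore gives

$$\alpha\ge\mathrm{pr}(N_*=1)=\int_{R^*}\theta(z)\,\mathbb E\big[\psi_z1\{z\text{ is free and cut},\ N_*=0\}\big]\,d\mu(z).\tag{A12}$$

In model (i), this uses the conditional independence of activity. In model (ii), it uses that $Q_n(z)$ is the likelihood ratio of $q_{\Pi\cup\{z\}}$ against $q_\Pi$ when $z$ is free.

Call $z$ *good* if it is free, alive at time $n$, and $Q_n(z)\ge e^{-(1-\varepsilon/2)h(z)}$. Given that $z$ is free, the process $Q_t(z)$ has in both models the same law as under $\mathrm{pr}_p$. It is then a martingale with mean one. Moreover, $\log Q_n(z)$ has mean $-nI(z)$ and, by (A1) and $\Delta\le1/100$, variance at most $CnI(z)$. The inequalities of Ville and Chebyshev, together with (A11), give

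$$\mathrm{pr}(z\text{ is not good})\le C/(\varepsilon^2\Gamma)\qquad(z\in R^\circ).$$

For good $z$ and large $\Gamma$,

$$\theta(z)\psi_z\ge\frac{\alpha\,e^{\varepsilon h(z)/2}}{2e^2\,\Gamma h(z)^4\beta}\ge\frac{\alpha\Gamma}\beta .$$

Inserting this into (A12) yields

$$\mathbb E\big[1_{\mathcal C}\,\mu\{z\in R^\circ:u\notin[L(x),U(x)]\}\big]\le\beta/\Gamma+CA/(\varepsilon^2\Gamma).$$

For large $\Gamma$, Markov's inequality shows that in both models, with probability at least $1-\alpha-\varepsilon/2$,

$$\operatorname{area}(L,U)\ge(1-C\varepsilon)A(p)-C'n^{-1/2}.\tag{A13}$$

This proves part (i).

*Step 4: the curves in model (ii) are close to $p$.* Suppose $v$ lies strictly between $p(y)$ and $q(y)$. Then some $z'\in\Pi$ has $v\in V(z')$ and $h(z')\ge nI(z')\ge nI(y,v)$. By (A10) and (A2),

$$\mathbb E\|q-p\|_1\le C\int\max(\Gamma,nI)^{-2}\,d\mu\le C\beta/\Gamma .$$

For large $\Gamma$, we thus have $\|q-p\|_1\le\varepsilon^2\beta$ with probability at least $1-\varepsilon/2$. Consequently some fixed $q$ satisfies this inequality and gives (A13) probability at least $1-\alpha-\varepsilon$.

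It remains to compare $A(q)$ with $A(p)$. Lemma A2(d), with $H=1$ and the roles of $p$ and $q$ exchanged, gives $\beta(q)\le C\beta(p)$. So $h_q\le h_p+C$. It follows that $h_q\{\Delta^q(z)\}\le(1+\varepsilon)h_p\{\Delta^q(z)\}$ unless $|u-q(x)|\le e^{C/\varepsilon}n^{-1/2}$. By (A2) and Lemma A2(d) with $H=h_p$,

$$A(q)\le(1+\varepsilon)^2\mu(R^q_{h_p})+C'n^{-1/2}\le(1+C\varepsilon)A(p)+C'n^{-1/2}.$$

This proves part (ii). ∎

### A.5 Explicit constants

*Proof of Corollary 1.* (i) The benchmark and the raw band are invariant under the quantile transformation, so take $G$ uniform and $p=f$. Extend $f$ by $1$ on $[1,\infty)$, and put $f^*(x)=\sup_{b>0}\{f(x+b)-f(x)\}/b$. By (A1),

$$I\{x,f(x)+\delta\}\ge2\delta^3/\{3f^*(x)\}.$$

By the Hardy–Littlewood weak-type inequality, $(f^*)^{1/3}$ is integrable on $(0,1)$. This justifies dominated convergence below.

At a point of differentiability, write $\sigma^2=f(1-f)$. If $f'>0$, then $I\{x,f(x)+\delta\}\sim\delta^3/(6\sigma^2f')$ as $\delta\downarrow0$. If $f'=0$ and $f<1$, then $I/\delta^3\to\infty$. It follows that $\beta$ is of exact order $n^{-1/3}$.

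Since $2\le h\le C\log n$, we have $\omega^\pm=n^{-1/3+o(1)}$ where $f'>0$. At the ends of these sections, $h=\{1/3+o(1)\}\log n$. Hence $\omega^\pm/\rho_n^{1/3}\to(2\sigma^2f')^{1/3}$ almost everywhere, which gives the formula for $A$.

For the raw band, fix $x$ with $f'(x)>0$ and $\varepsilon\in(0,1)$, and let

$$u=f(x)+(1-\varepsilon)(27\sigma^2f'\rho_n/2)^{1/3}.$$

By symmetry and Fatou's lemma, it suffices to show that $\mathrm{pr}\{U^{\rm raw}(x)<u\}\to0$. Number the observations to the right of $x$ in increasing order, and condition on the covariates. With probability tending to one, their success probabilities satisfy $p_i-f(x)=\{1+o(1)\}f'i/n$ uniformly in $\log n\le i\le n^{3/4}$.

Zubkov and Serov (2013) show that, for $1\le j<m$, the binomial$(m,u)$ distribution function at $j$ is at least $\Phi[\operatorname{sgn}(j/m-u)\{2mK(j/m,u)\}^{1/2}]$, where $\Phi$ is the standard normal distribution function. At $j=0$ it equals $e^{-mK(0,u)}$. Thus $U^{\rm raw}(x)<u$ requires a block $\{i-m+1,\dots,i\}$ whose mean outcome is at most $y_m<u$, where $mK(y_m,u)=\{2-o(1)\}\log n$. We distinguish three cases.

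First, let $m\le n^{2/3}$. By (A1), $y_m<f(x)$ and $mK\{y_m,f(x)\}=\{2-o(1)\}\log n$. By Chernoff's bound, each block qualifies with probability at most $n^{-2+o(1)}$. There are at most $n^{5/3}$ such blocks.

Second, let $m>n^{2/3}$ and $i>m(\log n)^{1/2}$. Now

$$u-y_m=\{2\sigma+o(1)\}(\log n/m)^{1/2},$$

and all success probabilities in the block exceed $u+c(\log n/m)^{1/2}$. Each of these at most $n^2$ blocks qualifies with probability at most $n^{-2-c'}$ for some $c'>0$.

Third, let $m>n^{2/3}$ and $i\le m(\log n)^{1/2}$. By Hoeffding's maximal inequality on dyadic ranges, the centred partial sums up to index $i$ are $O_p\{(i\log\log n)^{1/2}\}$, uniformly in $i$. The noise in the block mean is therefore uniformly $o_p\{(\log n/m)^{1/2}\}$. A qualifying block would imply

$$u-f(x)\ge\{1-o_p(1)\}\Big\{\frac{f'\min(m,n^{3/4})}{2n}+2\sigma\Big(\frac{\log n}m\Big)^{1/2}\Big\}\ge\{1-o_p(1)\}\Big(\frac{27\sigma^2f'\rho_n}2\Big)^{1/3},$$

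which contradicts the choice of $u$.

(ii) Put $t(x)=G\{y\ge x:p(y)=p(x)\}$. Then $I\{x,p(x)+\delta\}\ge2t(x)\delta^2$, and $t^{-2/3}$ is $G$-integrable by (A3). This first gives $\beta=O(n^{-1/2})$. Where $0<p(x)<1$, it then gives $2nt(\omega^+)^2\le C+\log^+(n^{1/2}\omega^+)$, so that $\omega^+\le Cn^{-1/2}t^{-2/3}$. Lemma A2(a) covers the points with $p(x)\in\{0,1\}$. Hence $A=O(n^{-1/2})$, and Theorem 3 applies. ∎

## References

Arnold, S., Henzi, A. and Ziegel, J. F. (2023). Sequentially valid tests for forecast calibration. *Ann. Appl. Statist.* 17, 1909–1935.

Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* 41, 722–750.

Datta, A., Mukherjee, S. and Sen, B. (2024). Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753.

Delong, Ł., Gatti, S. and Wüthrich, M. V. (2025). Calibration bands for mean estimates within the exponential dispersion family. arXiv:2503.18896.

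Dimitriadis, T., Dümbgen, L., Henzi, A., Puke, M. and Ziegel, J. (2023). Honest calibration assessment for binary outcome predictions. *Biometrika* 110, 663–680. Result numbers refer to arXiv:2203.04065.

Dümbgen, L. (2003). Optimal confidence bands for shape-restricted curves. *Bernoulli* 9, 423–449.

Dümbgen, L. and Lüthi, L. (2022). Honest confidence bands for isotonic quantile curves. arXiv:2206.13069.

Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29, 124–152.

Henzi, A., Puke, M., Dimitriadis, T. and Ziegel, J. (2024). A safe Hosmer–Lemeshow test. *New England J. Statist. Data Sci.* 2, 175–189.

Hultberg, B., Zachariah, D. and Ribeiro, A. H. (2026). Anytime valid confidence bands for distribution functions. arXiv:2610.36149.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

Mineiro, P. and Howard, S. R. (2023). Time-uniform confidence bands for the CDF under nonstationarity. *Adv. Neural Inf. Process. Syst.* 36.

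Rakhlin, A., Sridharan, K. and Tewari, A. (2015). Sequential complexities and uniform martingale laws of large numbers. *Probab. Theory Related Fields* 161, 111–153.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. *Proc. Natl. Acad. Sci.* 117, 16880–16890.

Yang, F. and Barber, R. F. (2019). Contraction and uniform convergence of isotonic regression. *Electron. J. Statist.* 13, 646–677.

Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. *Theory Probab. Appl.* 57, 539–544.
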